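\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The dispersion constant on networks]{Optimal growth of the dispersion constant for the Schr\"odinger equation on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Ignat proved the dispersion inequality for the Schr\"odinger equation on a finite tree with infinite external edges, with an unspecified constant. We determine how large this constant can be. If the tree has $N$ infinite edges and $b$ peripheral vertices, it is at most $(N/b)^{Cb}\le e^{CN}$, whatever the lengths of the edges. Both bounds are optimal up to the value of the absolute constant $C$, and the exponential growth persists in the $L^{p'}$--$L^p$ inequality for every $p>2$. For step-function coefficients with $n$ pieces and fixed bounds, the optimal growth is $e^{Cn^2}$.
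\end{abstract}

\maketitle

\section{Introduction}

On the real line, the solution of $iu_t+u_{xx}=0$ is the convolution of the initial datum with $(4\pi it)^{-1/2}e^{ix^2/4t}$. Interpolation with the conservation of mass gives
\begin{equation}\label{free}
\|e^{it\Delta}u_0\|_{L^p(\R)}\le (4\pi|t|)^{\frac1p-\frac12}\|u_0\|_{L^{p'}(\R)},\qquad 2\le p\le\infty .
\end{equation}
This is the usual starting point for Strichartz estimates and for the study of the nonlinear equation.

In this article $\Gamma$ is a metric tree with finitely many edges. Its vertices have degree at least three and its external edges are half-lines, which we call \emph{ends}. Let $\Delta_\Gamma$ be the Laplacian with Kirchhoff conditions. We study the best constant in the analogue of \eqref{free},
\[
C_p(\Gamma)=\sup_{t\ne0}\,(4\pi|t|)^{\frac12-\frac1p}\,\|e^{it\Delta_\Gamma}\|_{L^{p'}(\Gamma)\to L^p(\Gamma)} .
\]

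Ignat \cite{I} proved that $C_\infty(\Gamma)$ is finite for regular trees, using the result of Banica \cite{B} on step-function coefficients. Banica and Ignat \cite{BI} proved it for all trees, by writing the solution as an absolutely summable superposition of free solutions. Later works treat $\delta$ interactions \cite{BI2,DDL}, some graphs with cycles \cite{AAN1,AAN2} and infinite equilateral trees \cite{AS}.

In \cite{BI} the summability comes from a Wiener-type inversion theorem, and the constant is not estimated. The existence of some bound independent of the lengths can be extracted from that proof. It is in line with the resonance-free strip obtained by compactness by Colin de Verdi\`ere and Truc \cite{CT}. On the tadpole graph, independence of the length follows by scaling \cite{AAN1}. On the line, Beli, Ignat and Zuazua \cite{BIZ} bound the constant for a coefficient whose logarithm has total variation less than $2\pi$. To our knowledge, the growth of the constant with the size of the network has not been determined.

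We denote by $N$ the number of ends. A vertex is \emph{peripheral} if at most one finite edge is attached to it, and $b$ is the number of peripheral vertices. Each of them carries at least two ends, so $1\le b\le N/2$. Our main result is the following.

\begin{theo}\label{upper}
There is an absolute constant $C$ such that, for every tree $\Gamma$ and every choice of the lengths,
\[
e^{it\Delta_\Gamma}u_0(x)=\frac1{\sqrt{4\pi it}}\int_\Gamma\sum_m a_m\,e^{i\phi_m(x,y)/t}\,u_0(y)\,dy,
\qquad \sum_m|a_m|\le\Big(\frac Nb\Big)^{Cb}.
\]
The phases $\phi_m$ are real. The coefficients $a_m$ depend on the edges containing $x$ and $y$ and on the order of these points, but not on the lengths. In particular
\[
C_\infty(\Gamma)\le (N/b)^{Cb}\le e^{CN},\qquad C_p(\Gamma)\le e^{C(1-2/p)N}\quad(2\le p\le\infty).
\]
\end{theo}

Thus the constant is polynomial in $N$ when $b$ stays bounded, and subexponential when $b=o(N)$. The Strichartz estimates that follow from it are uniform in the lengths.

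The bounds are optimal. We say that the lengths $\ell_e$ of the finite edges are \emph{generic} if the products $\ell_e\ell_{e'}$, indexed by unordered pairs with $e=e'$ allowed, are linearly independent over $\mathbb Q$. Almost all lengths are generic.

\begin{theo}\label{lower}
There is an absolute constant $c>0$ such that the following holds for all generic lengths.
\begin{enumerate}
\item[(i)] For all integers $2\le b\le N/2$ there is a tree with at most $N$ ends and at most $b$ peripheral vertices such that $C_\infty(\Gamma)\ge (N/b)^{cb}$.
\item[(ii)] For every $p\in(2,\infty]$ there is $c_p>0$ such that, for all large $N$, some tree with $N$ ends satisfies $C_p(\Gamma)\ge e^{c_pN}$.
\item[(iii)] Let $\Gamma$ be the regular tree with all degrees equal to three and $g$ generations of finite edges, so that $N=3\cdot2^g$. Then $C_\infty(\Gamma)\ge e^{cN}$ for large $g$.
\end{enumerate}
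\end{theo}

Hence the largest value of $\log C_\infty$ among trees with at most $N$ ends and at most $b\ge2$ peripheral vertices is comparable to $b\log(N/b)$. For each $p>2$, the largest value of $\log C_p$ among trees with $N$ ends is comparable to $N$ as $N\to\infty$. On a given combinatorial tree, all generic lengths give the same value of $C_\infty$, and this value is the maximum over all lengths (Remark \ref{generic}).

The paper \cite{BI} also treats the laminar operator $\partial_x(\sigma\partial_x)$, where $\sigma$ is a positive step function. We define $C_\infty(\Gamma,\sigma)$ as above. The growth is then faster.

\begin{theo}\label{laminar}
Let $\Lambda>1$ and $1\le\sigma\le\Lambda^2$. Suppose that the vertices and the jumps of $\sigma$ cut $\Gamma$ into $n$ intervals, where we also allow $\Gamma=\R$. Then
\[
C_\infty(\Gamma,\sigma)\le(2\Lambda)^{Cn^2}
\]
with $C$ absolute. Conversely, let $\sigma$ take the values $1,\Lambda^2,1,\Lambda^2,\dots$ on $n$ consecutive intervals covering $\R$. There is $c_\Lambda>0$ such that, for large $n$ and almost all positions of the jumps,
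\[
C_\infty(\R,\sigma)\ge e^{c_\Lambda n^2}.
\]
\end{theo}

The proofs use the recursion on reflection coefficients of \cite{B,BI}. We give each edge its own complex variable, as Gibson \cite{G} does for layered media. Cauchy's inequalities in these variables lead only to the bound $N^{CN}$. To remove the logarithm from the exponent we estimate all the powers of the reflection coefficients at once. We show that joining two branches costs a power of the size of the \emph{smaller} one. This step is a quantitative form of the argument behind Thom\'ee's stability theorem for difference schemes \cite{T}. The costs are then added by the count of light subtrees familiar from data structures \cite{ST}.

For the lower bounds, Kronecker's theorem shows that the flow multiplies the amplitudes of the reflected waves by arbitrary quadratic phases, as in the Talbot effect. We choose these phases so as to focus the waves on many edges simultaneously.

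Section \ref{prelim} contains the notation and the formula for the kernel. Theorem \ref{upper} is proved in Section \ref{const}, Theorem \ref{lower} in Section \ref{optimal} and Theorem \ref{laminar} in Section \ref{slaminar}. Section \ref{open} lists what remains open.

\section{Notations and Preliminaries}\label{prelim}

We treat constant and laminar coefficients together. The jumps of $\sigma$ are regarded as vertices of degree two, so that $\sigma=\beta_e^2$ is constant on each edge $e$, with $1\le\beta_e\le\Lambda$. The operator $\Delta_{\sigma,\Gamma}$ acts as $\sigma\partial_x^2$ on each edge. Its domain consists of the continuous functions which are $H^2$ on the edges and for which the outgoing values of $\sigma\partial_xu$ add up to zero at each vertex. It is self-adjoint and nonpositive, and it equals $\Delta_\Gamma$ when $\sigma=1$.

We measure lengths with $ds=dx/\beta_e$. The length $\ell_e$ of a finite edge, the distance $\dist(x,y)$ and the word ``generic'' refer to this coordinate.

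\subsection{Reflection coefficients}
Consider the mutually inverse maps
\[
Y(w)=\frac{1+w}{1-w},\qquad \rho(\kappa)=\frac{\kappa-1}{\kappa+1}.
\]
For $\kappa\ge1$ let $\D_\kappa$ be the closed disc with diameter $[1/\kappa,\kappa]$. Then $|w|\le\rho(\kappa)$ if and only if $Y(w)\in\D_\kappa$. For $\Lambda^{-1}\le\lambda\le\Lambda$ we have
\begin{equation}\label{discs}
\D_{\kappa_1}+\D_{\kappa_2}\subset\D_{\kappa_1+\kappa_2},\qquad
\lambda\D_\kappa\subset\D_{\Lambda\kappa},\qquad
\Big(1+\frac1\kappa\Big)\rho(\kappa)\le\rho(2\kappa).
\end{equation}

We attach a variable $z_e$ to each finite edge. Let $e$ be an oriented edge. Its \emph{children} are the other edges at its terminal vertex, oriented away from that vertex. The \emph{branch} of $e$ consists of $e$ and all its descendants. We set $R_e=0$ if $e$ is a half-line oriented towards infinity. Otherwise we define recursively
\begin{equation}\label{rec}
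Y(S_e)=\sum_{c\text{ child of }e}\frac{\beta_c}{\beta_e}\,Y(R_c),\qquad R_e=z_eS_e\quad\text{if $e$ is finite}.
\end{equation}
By \eqref{discs}, these functions are holomorphic near the closed unit polydisc and have modulus less than one on it.

Let $\W$ be the Banach algebra of power series $g=\sum_m a_mz^m$ with norm $\|g\|=\sum_m|a_m|<\infty$. It contains every function holomorphic near the closed unit polydisc.

\subsection{Structure of the resolvent}
Let $\omega>0$ and $z_e=e^{-2\omega\ell_e}$. By induction on \eqref{rec}, the square integrable solution of $\Delta_{\sigma,\Gamma}u=\omega^2u$ on the branch of $e$ is proportional on $e$ to $e^{-\omega s}-R_ee^{\omega s}$. Indeed, for this function $-\partial_su/(\omega u)$ equals $Y(R_e)$ at $s=0$ and $Y(S_e)$ at $s=\ell_e$, and \eqref{rec} is the condition at the terminal vertex. Note that
\[
\frac{u(\ell_e)}{u(0)}=e^{-\omega\ell_e}\,\frac{1-S_e}{1-R_e}.
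\]

Let $x\ne y$ be interior points of edges. We turn them into vertices of degree two and orient all edges away from $y$. Let $e_1,\dots,e_l$ be the path from $y$ to $x$, and let $e_0$ be the other edge at $y$. Denote by $G_\omega$ the kernel of $(\omega^2-\Delta_{\sigma,\Gamma})^{-1}$. The jump condition at $y$ reads
\[
\omega\beta_{e_0}\big(Y(R_{e_0})+Y(R_{e_1})\big)G_\omega(y,y)=1 .
\]
Following the path up to $x$, we obtain
\begin{equation}\label{green}
G_\omega(x,y)=\frac{e^{-\omega\dist(x,y)}}{2\omega\beta_{e_0}}\,F(z),\qquad
F=\frac{(1-R_{e_0})\,T_{e_1}}{1-R_{e_0}R_{e_1}},
\end{equation}
where
\begin{equation}\label{trans}
T_{e_l}=1-S_{e_l},\qquad T_{e_j}=\frac{1-S_{e_j}}{1-R_{e_{j+1}}}\,T_{e_{j+1}}\quad(1\le j<l).
\end{equation}
We put $T_e=1$ for all the other edges.

\begin{lemma}\label{kernel}
Write $F=\sum_ma_mz^m$. The kernel of $e^{it\Delta_{\sigma,\Gamma}}$ is
\begin{equation}\label{ker}
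\K_t(x,y)=\frac1{\beta_{e_0}\sqrt{4\pi it}}\sum_ma_m\exp\Big(\frac{i\,(\dist(x,y)+2m\cdot\ell)^2}{4t}\Big),
\end{equation}
where $\ell$ is the vector of the lengths of the subdivided tree.
\end{lemma}

\begin{proof}
For $L\ge0$ we have $\int_0^\infty e^{-\omega^2s}(4\pi s)^{-1/2}e^{-L^2/4s}\,ds=e^{-\omega L}/2\omega$. We expand \eqref{green} and test against two functions in $L^1\cap L^2$. Only finitely many series $F$ occur as $x$ and $y$ vary, and they all belong to $\W$. Uniqueness of the Laplace transform shows that $e^{s\Delta_{\sigma,\Gamma}}$, $s>0$, is given by \eqref{ker} with $it$ replaced by $s$. Both sides are holomorphic in $\Re s>0$ and continuous up to $i\R\setminus\{0\}$.
\end{proof}

Here is a special case. Let $e$ be an end with $\beta_e=1$, oriented towards its vertex, and write $S_e=\sum a_mz^m$ in the variables of the undivided tree. Let $x,y>0$ be points of $e$, measured from the vertex. Then
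\begin{equation}\label{lead}
\K_t(x,y)=\frac1{\sqrt{4\pi it}}\Big(e^{i(x-y)^2/4t}-\sum_ma_me^{i(x+y+2m\cdot\ell)^2/4t}\Big).
\end{equation}

\section{The constant coefficient case}\label{const}

\subsection{Reduction to a recursion}
In this section $\sigma=1$. We shall prove the following estimate.

\begin{prop}\label{main}
The function $F$ in \eqref{green} satisfies $\|F\|\le(N/b)^{Cb}$.
\end{prop}

Theorem \ref{upper} follows from this proposition, Lemma \ref{kernel}, the inequality $(N/b)^b\le e^N$ and the Riesz--Thorin theorem.

Put $r_k=\rho(3k-2)$ for $k\ge1$. Let $R$ and $T$ be holomorphic near the closed unit polydisc. We say that the pair $(R,T)$ has \emph{type} $(k,K)$ if $|R|\le r_k$ on that polydisc and
\[
\|R^mT\|\le K\,r_k^m\qquad\text{for all }m\ge0 .
\]
The pair $(0,1)$ of a half-line has type $(1,1)$. Multiplying $R$ by a variable $z_e$ preserves the type.

For $|w_1|,|w_2|<1$ we set
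\[
w_1\oplus w_2=\rho\big(Y(w_1)+Y(w_2)\big),\qquad\theta_0=1,\qquad\theta_i=\frac{1-w_1\oplus w_2}{1-w_i}\quad(i=1,2).
\]
A \emph{junction} of $(R_1,T_1)$ and $(R_2,T_2)$ is one of the three pairs
\[
\big(R_1\oplus R_2,\ \theta_i(R_1,R_2)\,T_1T_2\big),\qquad i=0,1,2.
\]
For $e\ne e_l$, the pair $(S_e,T_e)$ is obtained from the pairs $(R_c,T_c)$ of the children by successive junctions, in any order. One uses $\theta_i$ when the $i$-th pair comprises the child leading to $x$, and $\theta_0$ when neither pair does. These factors telescope to the quotient in \eqref{trans}.

By \eqref{discs}, $|R_i|\le r_{k_i}$ implies $|R_1\oplus R_2|\le r_{k_1+k_2}$. So in the next two lemmas only the norms have to be estimated.

\subsection{Adding an end}

\begin{lemma}\label{end}
Let $(R_1,T_1)$ have type $(k,K)$ and let $(R_2,T_2)=(0,1)$. The junctions formed with $\theta_0$ and $\theta_1$ have type $(k+1,K)$. The one formed with $\theta_2$ has type $(k+1,2K)$.
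\end{lemma}

\begin{proof}
The functions
\[
w\oplus0=\frac{1+w}{3-w},\qquad\theta_1(w,0)=\frac2{3-w}
\]
have nonnegative Taylor coefficients. Hence for $i=0,1$,
\[
\|(R_1\oplus0)^m\,\theta_i(R_1,0)\,T_1\|\le K\,(r_k\oplus0)^m\,\theta_i(r_k,0)\le K\rho(3k-1)^m\le Kr_{k+1}^m .
\]
The last case follows from the first, since $\theta_2(w,0)=1-w\oplus0$.
\end{proof}

\subsection{Joining two branches}
The point of the next lemma is that the loss does not depend on $k_1$.

\begin{lemma}\label{join}
Let $(R_i,T_i)$ have type $(k_i,K_i)$, with $k_1\ge k_2\ge2$. Every junction of these pairs has type $(k_1+k_2,\ k_2^CK_1K_2)$, with $C$ absolute.
\end{lemma}

\begin{proof}
Put
\[
\kappa_1=3k_1-2,\quad\mu=3k_2-1,\quad\kappa=\kappa_1+\mu,\quad q=\rho(\kappa),\quad r=\rho(\kappa+1)=r_{k_1+k_2}.
\]
In this proof $A\lesssim B$ means $A\le\mu^CB$ with $C$ absolute.

Fix $w_2$ with $|w_2|=\rho(\mu)$ and let $\tau=Y(w_2)/2$, so that $\Re\tau>0$ and $|\tau|\le\mu/2$. From $1/(1-w)=(Y(w)+1)/2$ we get
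\[
f(w):=w\oplus w_2=1-\frac{1-w}{h(w)},\qquad h(w)=1+\tau(1-w).
\]
In the one-variable algebra $\W$,
\begin{equation}\label{h}
\|h\|\le1+\mu,\qquad\Big\|\frac1h\Big\|=\frac1{|1+\tau|-|\tau|}=\frac{|1+\tau|+|\tau|}{1+2\Re\tau}\le1+\mu .
\end{equation}
We have $\theta_1=1/h$, $\theta_2=(1-w)/((1-w_2)h)$ and $|1-w_2|\ge2/(1+\mu)$. Therefore
\begin{equation}\label{theta}
\|\theta_i(\cdot,w_2)\|\lesssim1,\qquad i=0,1,2.
\end{equation}

\emph{Step 1: a Gaussian bound.} Let $|w|=r_{k_1}$. Then $Y(w)+Y(w_2)$ lies in the disc with diameter $[1/\mu,\kappa]$. So $f=f(w)$ lies in the disc with diameter $[-\rho(\mu),q]$, whose centre is
\[
a=\frac{\kappa_1}{(\kappa+1)(\mu+1)}\in\Big[\frac1{3(\mu+1)},\frac14\Big].
\]
Here we used $k_1\ge k_2$. The identity
\[
(q-a)(q^2-|f|^2)-a|f-q|^2=q\big((q-a)^2-|f-a|^2\big)
\]
gives $|f|^2\le q^2-a|f-q|^2$. Moreover $r^2-q^2\ge r-q\ge(1-q)^2/4$. Hence
\[
|f|^2\le r^2-a\big(|f-q|^2+(1-q)^2\big)\le r^2-\frac a2|1-f|^2 .
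\]
Since $|1-f|\ge|1-w|/(1+\mu)$ by \eqref{h}, we conclude that
\begin{equation}\label{gauss}
|f(w)|\le r\,e^{-\alpha|1-w|^2},\qquad\alpha=\frac1{12(1+\mu)^3}.
\end{equation}

\emph{Step 2: the powers of $f$.} We have $f'=h^{-2}$, so
\[
wf'-f=w(h^{-2}-1)+(1-w)(h^{-1}-1).
\]
Since $h^{-1}-1=-\tau(1-w)/h$, \eqref{h} gives $|wf'-f|\lesssim|1-w|$. For $m\ge1$ and $|\vartheta|\le\pi$ put
\[
w=r_{k_1}e^{i\vartheta},\qquad g(\vartheta)=r^{-m}e^{-im\vartheta}f(w)^m .
\]
Then $|g'|=mr^{-m}|f|^{m-1}|wf'-f|$. By \eqref{gauss} and $r\ge1/2$,
\[
|g|+m^{-1/2}|g'|\lesssim\big(1+\sqrt m\,|1-w|\big)e^{-m\alpha|1-w|^2}\lesssim e^{-m\alpha|1-w|^2/2}.
\]
As $|1-w|\ge|\vartheta|/\pi$, it follows that $\|g\|_{L^2}^2+m^{-1}\|g'\|_{L^2}^2\lesssim m^{-1/2}$. The Cauchy--Schwarz inequality, used as in the Carlson--Beurling inequality, yields
\[
\Big(\sum_j|\hat g(j)|\Big)^2\le\sum_j\frac1{1+j^2/m}\ \sum_j\Big(1+\frac{j^2}m\Big)|\hat g(j)|^2\lesssim1 .
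\]
This means that $\|f(r_{k_1}\cdot)^m\|\lesssim r^m$, which also holds for $m=0$.

\emph{Step 3: the second variable.} Let $\theta$ be one of the $\theta_i$. In the open bidisc we expand
\[
(w_1\oplus w_2)^m\,\theta(w_1,w_2)=\sum_{j,j'}c_{jj'}w_1^jw_2^{j'}.
\]
Step 2, \eqref{theta} and Cauchy's formula on the circle $|w_2|=\rho(\mu)$ give
\[
\sum_j|c_{jj'}|\,r_{k_1}^j\lesssim r^m\rho(\mu)^{-j'}.
\]
Since $r_{k_2}/\rho(\mu)=1-2/(\mu(\mu-1))$, we get $\sum_{j,j'}|c_{jj'}|r_{k_1}^jr_{k_2}^{j'}\lesssim r^m$. Finally
\[
\|(R_1\oplus R_2)^m\theta(R_1,R_2)T_1T_2\|\le\sum_{j,j'}|c_{jj'}|\,\|R_1^jT_1\|\,\|R_2^{j'}T_2\|\lesssim K_1K_2\,r^m .
\]
As $\mu\le k_2^3$, the lemma is proved.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We compute a type for each pair $(R_e,T_e)$, going from the ends towards $y$. Its first entry will be the number of ends of the branch.

At each vertex we first join, by Lemma \ref{join}, the children whose branches have at least two ends. The other branches are half-lines, possibly subdivided by $x$, and their pair is $(0,1)$. We add them one at a time by Lemma \ref{end}. The factor $2$ of that lemma appears only for the half-line containing $x$. At the vertex $x$ we pass from a pair $(R,1)$ to $(R,1-R)$, which at most doubles $K$.

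Let $\nu_1\ge\dots\ge\nu_J$ be the values of $k_2$ in the applications of Lemma \ref{join}. The pairs of $e_0$ and $e_1$ then have types $(N_0,K_0)$ and $(N_1,K_1)$ with $N_0,N_1\le N$ and
\[
K_0K_1\le4\,(\nu_1\cdots\nu_J)^C .
\]

The edges whose branches have at least two ends form a rooted forest, and $J$ is less than the number of its leaves. These leaves terminate at distinct peripheral vertices. So $J\le b$.

Each $\nu_i$ is the cardinality of a set of ends, and any two of these sets are disjoint or nested. If they are nested, the larger also contains the set to which the smaller was joined, so it is at least twice as large. Thus the sets with cardinality in $[2^j,2^{j+1})$ are pairwise disjoint, and at most $2N2^{-j}$ of the $\nu_i$ are at least $2^j$. It follows that $\nu_i\le4N/i$, and
\[
\nu_1\cdots\nu_J\le\frac{(4N)^b}{b!}\le\Big(\frac{4eN}b\Big)^b .
\]

By \eqref{green}, $F=\sum_{m\ge0}(R_{e_0}^m-R_{e_0}^{m+1})R_{e_1}^mT_{e_1}$. Hence
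\[
\|F\|\le\frac{2K_0K_1}{1-r_N}\le12N\Big(\frac{4eN}b\Big)^{Cb}.
\]
Since $N/b\ge2$ and $N\le(N/b)^{b+1}$, the proposition follows after increasing $C$. \qed

\section{Optimality of the bounds}\label{optimal}

\subsection{Generic lengths and quadratic phases}
For $g=\sum a_mz^m\in\W$ and a real quadratic form $Q$, put
\[
U_Qg=\sum_ma_me^{iQ(m)}z^m,\qquad[g]_p=\sup_Q\|U_Qg\|_{L^p}.
\]
The $L^p$ norm is taken on the torus, with normalized Haar measure. In particular, $[g]_\infty$ is the supremum of $|\sum a_me^{iP(m)}|$ over the real polynomials $P$ of degree at most two. It does not increase when a variable is given a value in $\T$, or when $g$ is replaced by the coefficient of a power of one variable.

We use the Kronecker--Weyl theorem: if $\lambda_1,\dots,\lambda_j$ are linearly independent over $\mathbb Q$, the curve $(e^{is\lambda_1},\dots,e^{is\lambda_j})$, $s\ge1$, is equidistributed in $\T^j$. Generic lengths are in particular linearly independent. The next lemma also holds in the laminar case, with $C_p$ defined by $\Delta_{\sigma,\Gamma}$.

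\begin{lemma}\label{revival}
Let the lengths be generic. Let $e$ be an end with $\beta_e=1$, oriented towards its vertex. Then $[S_e]_p\le\pi(C_p+1)$ for $2\le p\le\infty$.
\end{lemma}

\begin{proof}
Fix $t>0$ and take $u_0=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ on $e$, so that $\|u_0\|_{p'}=\varepsilon^{-1/p}$. Let $v$ be the contribution of the series in \eqref{lead} to the solution on $e$. By \eqref{free},
\[
\|v\|_{L^p(e)}\le(C_p+1)(4\pi t)^{\frac1p-\frac12}\varepsilon^{-\frac1p}.
\]
Put $Q_t(m)=(m\cdot\ell)^2/t$. Since $\sum|a_m|<\infty$, we have as $\varepsilon\to0$, uniformly in $x$,
\[
\sqrt{4\pi t}\,|v(x)|=\Big|\frac1\varepsilon\int_0^\varepsilon e^{ixy/2t}\,dy\Big|\,\big|(U_{Q_t}S_e)(e^{ix\ell/t})\big|+o(1).
\]
The first factor is at least $2/\pi$ for $0\le x\le2\pi t/\varepsilon$. We take $L^p$ means on this interval and let $\varepsilon\to0$. By equidistribution,
\[
\frac2\pi\|U_{Q_t}S_e\|_{L^p}\le2^{1/p}(C_p+1).
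\]
As $t$ varies, the coefficients of $Q_t$ are dense modulo $2\pi$, because the lengths are generic. Dominated convergence in $m$ gives the same bound for every $Q$.
\end{proof}

\begin{rem}\label{generic}
For $\sigma=1$, all generic lengths maximize $C_\infty(\Gamma)$ on a given combinatorial tree.
\end{rem}

\begin{proof}
In \eqref{ker} we have $\dist(x,y)=\epsilon\cdot\ell$, where $\epsilon$ is the indicator of the path from $y$ to $x$. So for all lengths
\[
\sqrt{4\pi|t|}\,|\K_t(x,y)|\le\sup_Q\Big|\sum_m a_me^{iQ(2m+\epsilon)}\Big|,
\]
and the right-hand side does not depend on the lengths. Now take generic lengths, and choose the coordinates of $x$ and $y$ algebraically independent over the field they generate. The subdivided tree again has generic lengths, so the supremum in $t$ of the left-hand side equals the right-hand side. The kernel is continuous near $(x,y)$, and the claim follows.
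\end{proof}

The next lemma says that a locally quadratic phase can be focused.

\begin{lemma}\label{fresnel}
Let $g\in\W$ depend on $k$ variables, and let $\vartheta\in\R^k$ and $\delta>0$. Let $P$ be a real polynomial of degree two with invertible Hessian $A$. If
\[
|g(e^{i(\vartheta+u)})-e^{iP(u)}|\le\tfrac12\qquad\text{for }|u|_\infty\le\delta,
\]
then $[g]_\infty\ge\frac12\,\delta^k(2\pi)^{-k/2}|\det A|^{1/2}$.
\end{lemma}

\begin{proof}
The function $\chi(u)=\prod_j(1-|u_j|/\delta)_+$ has integral $\delta^k$. Therefore
\[
I=\int_{\R^k}g(e^{i(\vartheta+u)})e^{-iP(u)}\chi(u)\,du
\]
satisfies $|I|\ge\delta^k/2$. On the other hand, $\chi(u)=\int e^{i\eta\cdot u}\,d\lambda(\eta)$ for a probability measure $\lambda$. Put $\xi=\nabla P(0)$. Fresnel's formula, applied to each monomial of $g$, gives
\[
|I|=\frac{(2\pi)^{k/2}}{|\det A|^{1/2}}\,\Big|\int\sum_ma_m\,e^{im\cdot\vartheta+\frac i2\langle A^{-1}(m+\eta-\xi),\,m+\eta-\xi\rangle}\,d\lambda(\eta)\Big| .
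\]
For each $\eta$ the sum has modulus at most $[g]_\infty$.
\end{proof}

\subsection{Trees with one generation of finite edges}
Let $k,L\ge1$ and $d\ge2$ be integers. The tree $\Gamma(k,d,L)$ has a central vertex carrying $L$ ends and $2k$ finite edges. Each finite edge leads to a vertex carrying $d$ ends. For an end $e$ at the centre, \eqref{rec} gives $1-S_e=V$, where
\begin{equation}\label{V}
V(z)=\frac2{L+\sum_{j=1}^{2k}Y(\rho(d)z_j)}=2\int_0^\infty e^{-Ls}\prod_{j=1}^{2k}g_s(z_j)\,ds
\end{equation}
and $g_s(z)=e^{-sY(\rho(d)z)}$. We set $M_p(d)=[g_1]_p$.

\begin{lemma}\label{oneleg}
For every $p>2$ we have $M_p(d)>1$ when $d$ is large enough. Moreover, there is $d_1\ge2$ such that $M_\infty(d)\ge d^{1/40}$ for $d\ge d_1$.
\end{lemma}

\begin{proof}
For $Q(m)=\pi m^2/2$ we have
\[
U_Qg_1(z)=\frac{1+i}2\,g_1(z)+\frac{1-i}2\,g_1(-z).
\]
As $d\to\infty$, $g_1(e^{i\vartheta})$ converges boundedly and almost everywhere to $e^{-i\cot(\vartheta/2)}$. Hence $|U_Qg_1(e^{i\vartheta})|^2$ converges in the same way to $1+\sin(2/\sin\vartheta)$. This function has mean one and is not constant, so its $L^{p/2}$ norm is greater than one. This proves the first assertion for finite $p$.

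For $p=\infty$ take $\vartheta=d^{-1/3}$ and $\delta=\vartheta^{7/5}$. For $|u|\le\delta$,
\[
Y\big(\rho(d)e^{i(\vartheta+u)}\big)=i\cot\frac{\vartheta+u}2+O(d^{-1}\vartheta^{-2}).
\]
Let $P$ be the second order Taylor polynomial of $u\mapsto-\cot((\vartheta+u)/2)$ at $0$. The remainder is $O(\delta^3\vartheta^{-4})$, and $|P''|$ is comparable to $\vartheta^{-3}$. Both error terms tend to zero as $d\to\infty$. Lemma \ref{fresnel} gives $M_\infty(d)\ge c\,\delta\vartheta^{-3/2}=c\,d^{1/30}$ for large $d$.
\end{proof}

\begin{lemma}\label{manylegs}
If $M=M_p(d)\ge1$, then $[V]_p\ge e^{-L}M^{2k}/(12kd^2)$.
\end{lemma}

\begin{proof}
By \eqref{discs}, $Y(\rho(d)z)\in\D_{2d}$ for $|z|\le1+1/d$. On this disc $|g_s|\le1$ and $|\partial_sg_s|\le2d$. Cauchy's inequalities give $\|g_s\|\le d+1$ and $\|\partial_sg_s\|\le3d^2$. In particular the integral \eqref{V} converges in $\W$.

Write $U_\alpha$ for the operator associated with the form $\alpha m^2$. By periodicity and continuity there is $\alpha$ with $\|U_\alpha g_1\|_{L^p}=M$. Choose a measure $\psi$ on $\T$ such that
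\[
H(s)=\int_\T U_\alpha g_s\,d\psi
\]
satisfies $|H(1)|=M$. We take $\psi$ with a density of norm one in $L^{p'}$ if $p<\infty$, and a unit point mass if $p=\infty$. Since $g_s$ has real coefficients,
\[
\int_\T (U_{-\alpha}g_s)(\bar z)\,d\bar\psi(z)=\overline{H(s)} .
\]

Now take $Q(m)=\alpha(m_1^2+\dots+m_k^2-m_{k+1}^2-\dots-m_{2k}^2)$. We test $U_QV$ against the first of these two functionals in $z_1,\dots,z_k$, and against the second in the other variables. Their tensor product has norm one, so
\[
[V]_p\ge2\int_0^\infty e^{-Ls}|H(s)|^{2k}\,ds .
\]
Since $|H'|\le3d^2$, we have $|H(s)|\ge M(1-\frac1{4k})$ for $1-\frac1{12kd^2}\le s\le1$. Finally $(1-\frac1{4k})^{2k}\ge\frac12$.
\end{proof}

We have $[V]_p\le1+[S_e]_p$. Together with Lemma \ref{revival}, this shows that for generic lengths and $M_p(d)\ge1$,
\begin{equation}\label{spider}
C_p\big(\Gamma(k,d,L)\big)\ge\frac{e^{-L}M_p(d)^{2k}}{40kd^2}-2 .
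\end{equation}

\subsection{Proof of Theorem \ref{lower}}
(i) Let $k=\lfloor b/(4d_1)\rfloor$ and $d=\max(d_1,\lfloor N/b\rfloor)$. Suppose first that $b>b_0$, where $b_0$ is a large absolute constant. The tree $\Gamma(k,d,1)$ has $2k\le b$ peripheral vertices. As $d\le d_1N/b$, it has $2kd+1\le N/2+1\le N$ ends. By \eqref{spider} and Lemma \ref{oneleg},
\[
C_\infty\ge\frac{d^{k/20-2}}{40k}-2\ge d^{k/40}.
\]
Since $d^2\ge N/b$ and $k\ge b/(8d_1)$, this is the required bound.

For $2\le b\le b_0$ we use a single finite edge of length $\ell$, with $N'=\lfloor N/2\rfloor$ ends at one extremity and $N''=\lceil N/2\rceil$ at the other. Let $y$ be its midpoint and let $x\to y$. Then \eqref{green} reduces to
\[
F(z)=\frac2{Y(\rho(N')z)+Y(\rho(N'')z)}=\sum_ja_jz^j,\qquad z=e^{-\omega\ell}.
\]
At the time $t=\ell^2/4\pi$ the phases in \eqref{ker} are $e^{i\pi j^2}=(-1)^j$. Hence
\[
C_\infty\ge F(-1)=\frac{2N'N''}N\ge\sqrt N\ge(N/b)^{b/(2b_0)}.
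\]

(ii) Fix $d$ with $M_p(d)>1$. Write $N=2kd+L$ with $1\le L\le2d$ and apply \eqref{spider}.

(iii) Fix a power of two $d\ge d_1$. For large $g$, the ends of $\Gamma$ are divided among $N/d$ disjoint branches with $d$ ends each, and $N/d$ is even. We keep $2k=N/d-2$ of these branches, and take an end $e$ in one of the other two. We give the value $1$ to all the variables except those of the first edges of the kept branches. By \eqref{rec}, $1-S_e$ becomes the function $V$ with $L=2d$. This substitution does not increase $[\,\cdot\,]_\infty$. So the lower bound in \eqref{spider} holds for $C_\infty(\Gamma)$, with $p=\infty$ and $L=2d$. \qed

\section{The laminar coefficient case}\label{slaminar}

We now prove Theorem \ref{laminar}.

\subsection{The upper bound}
After subdivision at $x$ and $y$ there are $n'=n+2$ edges. Put $\kappa=(2\Lambda)^{n'}$, and let $n_e$ be the number of edges in the branch of $e$. We claim that on the polydisc $|z_e|\le1+1/\kappa$,
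\[
|R_e|,\ |S_e|\le\rho\big((2\Lambda)^{n_e}\big).
\]
Assume this for the children of $e$. A sum of numbers not less than two is at most their product. So \eqref{rec} and \eqref{discs} give $Y(S_e)\in\D_{\kappa'}$ with $\kappa'=\Lambda(2\Lambda)^{n_e-1}\le\kappa$. Then
\[
|R_e|\le(1+1/\kappa')\rho(\kappa')\le\rho(2\kappa'),
\]
and the claim follows by induction.

By \eqref{green} and \eqref{trans}, $F$ is holomorphic on this polydisc and $|F|\le2(\kappa+1)^{n'+1}$ there. Cauchy's inequalities give
\[
\|F\|\le2(\kappa+1)^{2n'+1}\le(2\Lambda)^{Cn^2}.
\]
We conclude by Lemma \ref{kernel}.

\subsection{The lower bound}
We use the first and the last layers as mirrors, which keep a wave in the middle layers for exponentially many round trips. The constants may now depend on $\Lambda$, and the lengths are generic.

Let $S$ be the coefficient $S_e$ of the left half-line, and put
\[
\varphi(w)=\rho\big(\Lambda Y(w)\big)=\frac{w+\gamma}{1+\gamma w},\qquad\gamma=\rho(\Lambda).
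\]
The maps in \eqref{rec} are alternately $\varphi$ and $w\mapsto-\varphi(-w)$. After changing the signs of all the variables,
\[
S=\varphi\big(z_1\varphi(z_2\cdots\varphi(z_{n-2}\varphi(0))\cdots)\big).
\]

Let $m=\lfloor n/5\rfloor$ and $k=\lfloor\varepsilon m\rfloor$, where $0<\varepsilon\le1/2$ is chosen below. Then $m'=n-1-m-k\ge3m$ for large $n$. The $j$-th iterate of $\varphi$ is $(w+\gamma_j)/(1+\gamma_jw)$, with $\gamma_j=\rho(\Lambda^j)$. We give the value $1$ to all but $k+1$ consecutive variables, and rename the latter, so that $S$ becomes
\[
\frac{z_0B+\gamma_m}{1+\gamma_mz_0B},\qquad B=\varphi\big(z_1\varphi(z_2\cdots\varphi(z_k\gamma_{m'})\cdots)\big).
\]
Let $\nu=\lceil\Lambda^m\rceil$. The coefficient of $z_0^\nu$ is $(1-\gamma_m^2)(-\gamma_m)^{\nu-1}B^\nu$. Hence for large $n$,
\begin{equation}\label{mirror}
[S]_\infty\ge c\,\nu^{-1}[B^\nu]_\infty .
\end{equation}

Let $B_0$ be obtained from $B$ by replacing $\gamma_{m'}$ with $1$. Since $|\varphi'|\le\Lambda$ on the closed unit disc, we have on the torus
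\begin{equation}\label{B0}
|B^\nu-B_0^\nu|\le2\nu\Lambda^{k-m'}\longrightarrow0\qquad(n\to\infty).
\end{equation}
Write $\varphi(e^{i\psi})=e^{iH(\psi)}$, so that
\[
H'(\psi)=\frac{1-\gamma^2}{1+2\gamma\cos\psi+\gamma^2}.
\]
Then $B_0(e^{i\vartheta})=e^{i\Phi(\vartheta)}$, where
\[
\Phi=H(\psi_1),\qquad\psi_j=\vartheta_j+H(\psi_{j+1})\quad(j<k),\qquad\psi_k=\vartheta_k .
\]

At $\psi_*=\arccos(-\gamma)$ we have $H'(\psi_*)=1$ and $H''(\psi_*)>0$. Choose $\vartheta$ so that all the $\psi_j$ equal $\psi_*$. By the chain rule, the Hessian of $\Phi$ at $\vartheta$ is the quadratic form
\[
u\mapsto H''(\psi_*)\sum_{j=1}^k(u_j+\dots+u_k)^2 ,
\]
whose determinant is $H''(\psi_*)^k$.

The first three derivatives of $H$ are bounded. At each stage of the recursion, the chain rule is linear in the derivative of highest order. By induction, first on the order and then on the stage, there is $A=A(\Lambda)>1$ such that for all $s$ and $u$,
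\[
|\partial_s^3\Phi(\vartheta+su)|\le A^k|u|_\infty^3 .
\]

We now fix $\varepsilon$ so small that $A^\varepsilon<\Lambda^{1/5}$, and take $\delta=\nu^{-2/5}$. For $|u|_\infty\le\delta$, the function $\nu\Phi(\vartheta+u)$ differs from its second order Taylor polynomial by at most $A^k\nu^{-1/5}$, which tends to zero. In view of \eqref{B0}, Lemma \ref{fresnel} applies to $B^\nu$ for large $n$ and gives
\[
[B^\nu]_\infty\ge\frac12\,\nu^{-2k/5}\Big(\frac{\nu H''(\psi_*)}{2\pi}\Big)^{k/2}=\frac12\big(c\,\nu^{1/10}\big)^k .
\]
Both $k$ and $\log\nu$ are comparable to $n$. By \eqref{mirror} and Lemma \ref{revival}, $C_\infty(\R,\sigma)\ge e^{c_\Lambda n^2}$ for large $n$. \qed

\section{Open Problems}\label{open}

We have determined the largest order of the logarithm of the dispersion constant in each class of networks. We have not determined this order for every individual tree. For instance, we do not know whether all trees of bounded degree with $b$ comparable to $N$ have an exponentially large constant for generic lengths. Our arguments also do not give the best numerical constants in the exponents.

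For $2<p<\infty$, Theorem \ref{lower} settles the dependence on $N$. The joint dependence on $N$ and $b$ remains open for these exponents, as does the growth in the laminar case.

Finally, the $TT^*$ argument turns Theorem \ref{upper} into Strichartz estimates with constants at most exponential in $N$. Our lower bounds do not apply to these estimates, and it would be interesting to find their optimal growth.

\end{document}
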